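\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Totients and divisor sums at consecutive integers]
{Exact relations between totients and divisor sums at consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Erd\H os \cite{Er} conjectured in 1945 that the equation
\begin{equation}\label{eq:phi}
\varphi(n+1)=\varphi(n)
\end{equation}
has infinitely many solutions. The Erd\H os--Sierpi\'nski conjecture makes the same prediction for
\begin{equation}\label{eq:sigma}
\sigma(n+1)=\sigma(n)
\end{equation}
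(see \cite[B13, B36]{Guy}). Both are open. Erd\H os, Pomerance and S\'ark\"ozy \cite{EPS} showed that each equation has at most $x\exp(-(\log x)^{1/3})$ solutions up to a large number $x$.

Much more is known for functions with a small range. Heath-Brown \cite{HB} proved that $d(n)=d(n+1)$ infinitely often, and Schlage-Puchta \cite{SP} did the same for $\omega$. Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{GGPY} were able to prescribe the common value, and Eberhard \cite{Eb} showed that $d(n+1)/d(n)$ takes every positive rational value infinitely often.

For $\varphi$ and $\sigma$ the corresponding results are approximate. Schinzel \cite{Sc} proved that each of the sequences
\begin{equation}\label{eq:ratios}
\frac{\varphi(n+1)}{\varphi(n)},\qquad \frac{\sigma(n+1)}{\sigma(n)}
\end{equation}
is dense in $(0,\infty)$, and quantitative approximation theorems of this kind were given by Alkan, Ford and Zaharescu \cite{AFZ}. These results do not decide whether either sequence takes \emph{any} value infinitely often. This is the weakest exact statement that \eqref{eq:phi} or \eqref{eq:sigma} would imply, and as far as we know it has not been proved. Generalizations of \eqref{eq:sigma}, among them the relation $\sigma(n)\mid\sigma(n+h)$, are studied in the recent preprints \cite{Fa,FL}.

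The closest earlier result concerns other shifts. Ford \cite{Fo} applied the Maynard--Tao theorem to the families of solutions described by Graham, Holt and Pomerance \cite{GHP}. He showed that
\begin{equation}\label{eq:ford}
\varphi(n+h)=\varphi(n)
\end{equation}
has infinitely many solutions for some even $h\le 3570$, and for all multiples $h$ of a certain even number with $21$ digits. He also proved the analogue for $\sigma$ for a positive proportion of all $h$. In these theorems the admissible shifts are dictated by the construction.

We shall prescribe the shift, and allow a constant factor in the equation instead. The factor can be placed as close as we please to any given positive number.

\begin{theorem}\label{th:1}
Let $f$ be $\varphi$ or $\sigma$, let $h$ be a positive integer, and let $0<\alpha<\beta$. There is a rational number $\rho\in(\alpha,\beta)$ such that the equation
\begin{equation}\label{eq:main}
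f(n+h)=\rho f(n)
\end{equation}
has infinitely many solutions.
\end{theorem}

Thus, for each sequence in \eqref{eq:ratios}, the values taken infinitely often are already dense in $(0,\infty)$.

The factor $\rho$ can be removed by applying a second function. Let $\rad m$ be the product of the distinct primes dividing $m$, and let $\lambda$ be Carmichael's function, so that $\lambda(m)$ is the exponent of the group $(\mathbb Z/m\mathbb Z)^\times$.

\begin{theorem}\label{th:2}
In Theorem~\ref{th:1}, the number $\rho$ can be chosen so that infinitely many solutions of \eqref{eq:main} also satisfy
\begin{equation}\label{eq:extra}
\rad f(n)=\rad f(n+h),\qquad \lambda(f(n))=\lambda(f(n+h)),
\end{equation}
and, when $f=\varphi$,
\begin{equation}\label{eq:ll}
\lambda(\lambda(n))=\lambda(\lambda(n+h)).
\end{equation}
\end{theorem}

For $\lambda$ itself we obtain equality under a mild condition on the shift.

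\begin{theorem}\label{th:3}
There is a positive integer $M$ such that the equation
\begin{equation}\label{eq:lambda}
\lambda(n+h)=\lambda(n)
\end{equation}
has infinitely many solutions for every positive integer $h$ with $\lambda(Mh)=\lambda(h)$.
\end{theorem}

We record three consequences. The first shows that the trivial bound $\gcd(\varphi(n),\varphi(n+1))\le n$ has the correct order of magnitude.

\begin{corollary}\label{cor:1}
There are absolute constants $c>0$ and $K$ such that, for all large $x$,
\[
\#\{n\le x:\ \gcd(\varphi(n),\varphi(n+1))\ge cn\}\gg \frac{x}{(\log x)^K}.
\]
The same holds with $\sigma$ in place of $\varphi$.
\end{corollary}

\begin{corollary}\label{cor:2}
There are infinitely many $n$ for which $\varphi(n)$ and $\varphi(n+1)$ have the same prime factors and $\lambda(\lambda(n))=\lambda(\lambda(n+1))$. There are infinitely many $n$ for which $\sigma(n)$ and $\sigma(n+1)$ have the same prime factors.
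\end{corollary}

\begin{corollary}\label{cor:3}
Equation \eqref{eq:lambda} has infinitely many solutions for all $h$ outside a set of natural density zero, and also for a positive proportion of the primes $h$.
\end{corollary}

We emphasize that these results fall short of the conjectures \eqref{eq:phi} and \eqref{eq:sigma}. We cannot take $\rho=1$ in Theorem~\ref{th:1}, nor $h=1$ in Theorem~\ref{th:3}. The reasons are given at the end of the paper.

The only deep input is the Maynard--Tao theorem \cite{Ma1,Ma2}, which makes two out of many linear forms prime at the same time but does not say which two. We must therefore arrange that every pair of forms leads to a solution. This plan, and the sets of integers with $c_j-c_i=\gcd(c_i,c_j)$ that carry it out, are due to Heath-Brown \cite{HB}. The idea of adjusting each pair separately, by means of repeated prime factors, appears in \cite{SP}, \cite{GGPY} and \cite{Eb}. The use of primes $p,q$ for which $p\pm1$ and $q\pm1$ are proportional is as in \cite{GHP} and \cite{Fo}. What we add is a construction (Theorem~\ref{th:4}) of sets of Heath-Brown's type, of any size, in which all the pairs give nearly the same prescribed ratio.

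\section{Notation and Preliminary Lemmas}

The letters $\ell,p,q,P$ denote primes, and $v_\ell(m)$ is the exponent of $\ell$ in $m$. Throughout, $f$ is $\varphi$ or $\sigma$. We put $e=1$ in the first case and $e=-1$ in the second, so that $f(p)=p-e$. We also put
\[
F(m)=\frac{f(m)}{m},\qquad G(m)=\log F(m).
\]
The function $G$ is additive, and $-eG(m)\ge0$ for all $m$. We use freely that $\lambda(m)\mid\varphi(m)$, that $m\mid m'$ implies $\lambda(m)\mid\lambda(m')$ and $\varphi(m)\mid\varphi(m')$, and that $\lambda(mm')=\lcm(\lambda(m),\lambda(m'))$ for coprime $m,m'$.

A set of linear forms with integer coefficients is \emph{admissible} if for each prime $\ell$ there is an integer at which none of the forms is divisible by $\ell$.

\begin{lemma}[Maynard--Tao]\label{lem:MT}
There is an absolute constant $K\ge2$ with the following property. Let $A_is+B_i$ $(1\le i\le K)$ be an admissible set of linear forms with $A_i>0$, $B_i\ge0$, and $A_iB_j\ne A_jB_i$ for $i\ne j$. Then, for large $x$, there are $\gg x/(\log x)^K$ positive integers $s\le x$ at which at least two of the forms are prime. The implied constant may depend on the forms.
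\end{lemma}

This is the case of \cite[Theorem 3.1]{Ma2} in which the forms are fixed and the underlying sets are all positive integers and all primes. The distribution hypothesis of that theorem is then supplied by the Bombieri--Vinogradov theorem. From now on $K$ denotes this constant.

The next lemma measures how far $f$ is from being completely multiplicative. For $v\ge1$ let
\begin{equation}\label{eq:Delta}
\Delta(\ell,v)=G(\ell)+G(\ell^v)-G(\ell^{v+1})
=\log\frac{f(\ell)f(\ell^v)}{f(\ell^{v+1})}.
\end{equation}

\begin{lemma}\label{lem:bounds}
For every prime $\ell$ and every $v\ge1$,
\[
\frac1{2\ell}\le |G(\ell^v)|\le\frac2\ell,\qquad
\frac1{4\ell}\le|\Delta(\ell,v)|\le\frac2\ell .
\]
\end{lemma}

\begin{proof}
For both functions we have $\log(1+1/\ell)\le|G(\ell^v)|\le-\log(1-1/\ell)$, which gives the first assertion. If $f=\varphi$, then $\Delta(\ell,v)=G(\ell)$. If $f=\sigma$, the identity $\sigma(\ell)\sigma(\ell^v)=\sigma(\ell^{v+1})+\ell\sigma(\ell^{v-1})$ shows that $\Delta(\ell,v)=\log(1+w)$, where
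\[
\frac1{2\ell}\le w=\frac{\ell(\ell^v-1)}{\ell^{v+2}-1}\le\frac1\ell .
\]
The second assertion follows since $w/2\le\log(1+w)\le w$.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $\delta>0$, and let $x_1,\dots,x_r,\tau$ be real numbers with $|x_s|\le\delta$ for all $s$ and $\sum_s|x_s|\ge|\tau|$. There are $\eta_s\in\{-1,0,1\}$ such that $|\sum_s\eta_sx_s-\tau|\le\delta$.
\end{lemma}

\begin{proof}
Take the least $k\ge0$ with $|x_1|+\dots+|x_k|\ge|\tau|$. For $s\le k$ choose $\eta_s$ so that $\eta_sx_s=|x_s|\operatorname{sgn}\tau$, and for $s>k$ put $\eta_s=0$.
\end{proof}

\begin{lemma}\label{lem:density}
For each positive integer $M$, the set of $h$ with $\lambda(Mh)=\lambda(h)$ has natural density one.
\end{lemma}

\begin{proof}
Fix $r\ge1$. Write $h=h_0h_1$, where $h_0$ is composed of primes dividing $M$ and $\gcd(h_1,M)=1$. Suppose that $h_0\mid M^{r-1}$, and that $h$ has a prime factor $p>M$ with $p\equiv1\pmod{\varphi(M^r)}$. Then
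\[
\lambda(Mh_0)\mid\varphi(M^r)\mid p-1\mid\lambda(h_1),
\]
so $\lambda(Mh)=\lambda(h_1)=\lambda(h)$.

The first supposition fails on a set of upper density at most $\sum_{\ell\mid M}\ell^{-r}$. The second fails on a set of density zero, because the sum of the reciprocals of the primes in question diverges. Now let $r\to\infty$.
\end{proof}

\section{Initial Considerations}

We call positive integers $c_1<\dots<c_K$ a \emph{special set} if $c_j-c_i$ divides $c_i$ whenever $i<j$. For such a set, the numbers
\begin{equation}\label{eq:ab}
a_{ij}=\frac{c_i}{c_j-c_i},\qquad b_{ij}=\frac{c_j}{c_j-c_i}=a_{ij}+1
\end{equation}
are consecutive positive integers, and $b_{ij}c_i=a_{ij}c_j$.

Fix $h\ge1$ and $i<j$, and write $a=a_{ij}$, $b=b_{ij}$. Suppose that $t$ is a positive integer for which
\begin{equation}\label{eq:pq}
p=c_it+e\quad\text{and}\quad q=c_jt+e
\end{equation}
are both primes exceeding $hc_K$. Put
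\begin{equation}\label{eq:m}
m_1=haq,\qquad m_2=hbp,\qquad n=\min(m_1,m_2).
\end{equation}
Since $bc_i=ac_j$, we have $m_2-m_1=he(b-a)=eh$. Hence $\{m_1,m_2\}=\{n,n+h\}$. As $q\nmid ha$ and $p\nmid hb$,
\begin{equation}\label{eq:fm}
f(m_1)=f(ha)\,c_jt,\qquad f(m_2)=f(hb)\,c_it.
\end{equation}
The variable $t$ cancels from the quotient, and $c_i/c_j=a/b$. Therefore
\begin{equation}\label{eq:R}
\frac{f(n+h)}{f(n)}=R_{ij}^{\,e},\qquad\text{where}\quad
R_{ij}=\frac{F(hb_{ij})}{F(ha_{ij})}.
\end{equation}
When $e=1$ we also have
\begin{equation}\label{eq:lm}
\lambda(m_1)=\lcm(\lambda(ha),c_jt),\qquad
\lambda(m_2)=\lcm(\lambda(hb),c_it).
\end{equation}

It remains to control all the numbers $R_{ij}$ simultaneously, and to find the primes \eqref{eq:pq}. These tasks are carried out in the following two results.

\begin{theorem}\label{th:4}
Let $h$ be a positive integer, and let $\xi,\varepsilon>0$. There is a special set $c_1<\dots<c_K$ such that
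\[
|\log R_{ij}-\log\xi|<\varepsilon\qquad(1\le i<j\le K).
\]
\end{theorem}

\begin{lemma}\label{lem:primes}
Let $c_1<\dots<c_K$, $h$ and $Q$ be positive integers. For every large $x$ there is a pair $i<j$ with the following property: for $\gg x/(\log x)^K$ positive integers $u\le x$ coprime to $Q$, the numbers \eqref{eq:pq} with $t=Qu$ are both primes exceeding $hc_K$. In particular, there is one pair $i<j$ for which this happens for infinitely many $u$ coprime to $Q$.
\end{lemma}

\begin{proof}
Put $u=Qs+1$ and consider the forms
\[
c_iQ(Qs+1)+e\qquad(1\le i\le K).
\]
If $\ell\mid Q$, they are all congruent to $e$ modulo $\ell$. If $\ell\nmid Q$, the same is true when $s$ is chosen with $\ell\mid Qs+1$. So the forms are admissible. The determinant of the $i$th and $j$th forms is $eQ^2(c_i-c_j)\ne0$. We apply Lemma~\ref{lem:MT}, discard a bounded number of small $s$, and select the pair $i<j$ that occurs most often.
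\end{proof}

\section{Proof of Theorem \ref{th:4}: Choice of the Differences}\label{sec:diff}

We shall take $c_i=y+d_i$. The $d_i$ are chosen in this section and $y$ in the next.

Let $\delta=\varepsilon/4$. Let $\cS$ be the set of primes that are at most $K$ or divide $h$, and put
\[
W=\prod_{\ell\in\cS}\ell,\qquad T=|\log\xi|+\sum_{\ell\in\cS}\frac4\ell .
\]
Every prime outside $\cS$ is odd and exceeds $K$. Since $\sum1/\ell$ diverges, we can choose pairwise disjoint finite sets $\cP_{ij}$ $(1\le i<j\le K)$ of primes outside $\cS$, all larger than $2/\delta$, such that
\begin{equation}\label{eq:mass}
\sum_{\ell\in\cP_{ij}}\frac1{4\ell}\ge T.
\end{equation}
Let $\cP$ be their union.

\begin{lemma}\label{lem:diff}
There are positive integers $d_1<\dots<d_K$ such that
\begin{enumerate}
\item[(i)] $v_\ell(d_i)=i$ for all $\ell\in\cS$ and all $i$;
\item[(ii)] every $\ell\in\cP_{ij}$ divides $d_j-d_i$;
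\item[(iii)] a prime outside $\cS$ divides $d_j-d_i$ for at most one pair $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\in\cP_{ij}$, put $r_\ell(j)=i$, and $r_\ell(k)=k$ for $k\ne j$. We choose the $d_k$ in order, by the Chinese remainder theorem. We require $d_k$ to be positive, to exceed its predecessors, and to satisfy
\[
d_k\equiv W^k\pmod{W^{K+1}},\qquad
d_k\equiv r_\ell(k)\pmod\ell\quad(\ell\in\cP).
\]
There are finitely many primes $\ell\notin\cS\cup\cP$ that divide a difference of two of $d_1,\dots,d_{k-1}$. For each of them we also require $d_k$ to be incongruent modulo $\ell$ to all of $d_1,\dots,d_{k-1}$. This is possible because $\ell>K$.

Properties (i) and (ii) are immediate. So is (iii) for $\ell\in\cP$, since $1,\dots,K$ are distinct modulo $\ell$. Suppose that $\ell\notin\cS\cup\cP$ divides some difference, and let $j$ be the least index such that $d_j\equiv d_i\pmod\ell$ for some $i<j$. Then $d_1,\dots,d_{j-1}$ are distinct modulo $\ell$, so $i$ is unique. By construction, each $d_k$ with $k>j$ is incongruent modulo $\ell$ to all its predecessors. This proves (iii).
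\end{proof}

Write $g_{ij}=d_j-d_i$, and let $\cD_{ij}$ be the set of primes outside $\cS$ that divide $g_{ij}$. By Lemma~\ref{lem:diff}, the sets $\cD_{ij}$ are pairwise disjoint, $\cP_{ij}\subseteq\cD_{ij}$, and
\begin{equation}\label{eq:vg}
v_\ell(g_{ij})=i\qquad(\ell\in\cS).
\end{equation}
Let $\cD$ be the union of the $\cD_{ij}$. For $\ell\in\cD_{ij}$ we write $w_\ell=v_\ell(g_{ij})$.

\section{Completion of the Proof of Theorem \ref{th:4}}

We impose four groups of congruences on $y$. Their moduli involve disjoint sets of primes, so the congruences are compatible. Throughout, $c_i=y+d_i$, and so $c_j-c_i=g_{ij}$.

\subsection*{The primes in $\cS$}
We require
\begin{equation}\label{eq:y1}
y\equiv0\pmod{W^{K+1}}.
\end{equation}
Then $v_\ell(c_i)=i$ for $\ell\in\cS$. Define
\[
\tau_{ij}=\sum_{\ell\in\cS}
\Bigl(G\bigl(\ell^{v_\ell(h)+j-i}\bigr)-G\bigl(\ell^{v_\ell(h)}\bigr)\Bigr).
\]
By Lemma~\ref{lem:bounds}, $|\log\xi-\tau_{ij}|\le T$.

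\subsection*{The primes in $\cD$}
By Lemma~\ref{lem:bounds} and \eqref{eq:mass}, the numbers $|\Delta(\ell,w_\ell)|$ with $\ell\in\cP_{ij}$ are at most $\delta$ and have sum at least $T$. Lemma~\ref{lem:signs} therefore gives $\eta_\ell\in\{-1,0,1\}$ for $\ell\in\cD$, with $\eta_\ell=0$ outside $\cP$, such that
\begin{equation}\label{eq:edge}
\Bigl|\tau_{ij}+\sum_{\ell\in\cD_{ij}}\eta_\ell\Delta(\ell,w_\ell)-\log\xi\Bigr|\le\delta
\qquad(i<j).
\end{equation}
Let $s_\ell$ be $\ell$, $1$ or $\ell-1$ according as $\eta_\ell$ is $-1$, $0$ or $1$. We require
\begin{equation}\label{eq:y2}
y+d_i\equiv s_\ell\,g_{ij}\pmod{\ell^{w_\ell+2}}\qquad(\ell\in\cD_{ij},\ i<j).
\end{equation}

It follows from \eqref{eq:vg}, \eqref{eq:y1} and \eqref{eq:y2} that $g_{ij}\mid c_i$. Thus the $c_i$ form a special set whenever $y\ge0$. Moreover,
\begin{equation}\label{eq:vS}
v_\ell(a_{ij})=0,\qquad v_\ell(b_{ij})=j-i\qquad(\ell\in\cS).
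\end{equation}
For $\ell\in\cD_{ij}$, the congruence \eqref{eq:y2} says that $a_{ij}\equiv s_\ell\pmod{\ell^2}$. Since $\ell$ is odd, the valuations are as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\eta_\ell&v_\ell(a_{ij})&v_\ell(b_{ij})&v_\ell(c_i)&v_\ell(c_j)\\ \hline
-1&1&0&w_\ell+1&w_\ell\\
0&0&0&w_\ell&w_\ell\\
1&0&1&w_\ell&w_\ell+1
\end{array}
\end{equation}
By Lemma~\ref{lem:diff}(iii), such a prime divides no $c_k$ with $k\notin\{i,j\}$.

We can now compute $\log R_{ij}=G(hb_{ij})-G(ha_{ij})$ one prime at a time. By \eqref{eq:vS}, the primes in $\cS$ contribute $\tau_{ij}$. A prime $\ell\notin\cS\cup\cD_{ij}$ does not divide $hg_{ij}$, so it contributes
\[
G\bigl(\ell^{v_\ell(c_j)}\bigr)-G\bigl(\ell^{v_\ell(c_i)}\bigr).
\]
A prime $\ell\in\cD_{ij}$ contributes $\eta_\ell G(\ell)$. By \eqref{eq:Delta} and \eqref{eq:table}, this equals
\[
G\bigl(\ell^{v_\ell(c_j)}\bigr)-G\bigl(\ell^{v_\ell(c_i)}\bigr)+\eta_\ell\Delta(\ell,w_\ell).
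\]
Hence
\begin{equation}\label{eq:decomp}
\log R_{ij}=\tau_{ij}+\sum_{\ell\in\cD_{ij}}\eta_\ell\Delta(\ell,w_\ell)-e(V_j-V_i),
\end{equation}
where
\[
V_i=\sum_{\ell\notin\cS}\bigl|G\bigl(\ell^{v_\ell(c_i)}\bigr)\bigr|.
\]
The remaining conditions on $y$ will make $V_1,\dots,V_K$ nearly equal.

\subsection*{Balancing primes}
Let $U_i$ be the contribution of the primes in $\cD$ to $V_i$. By \eqref{eq:table} and the sentence following it, $U_i$ is the same for all $y$ satisfying \eqref{eq:y1} and \eqref{eq:y2}. Put $U=\max_iU_i$. By Lemma~\ref{lem:bounds}, adding one prime at a time, we can choose pairwise disjoint finite sets $\cQ_1,\dots,\cQ_K$ of primes outside $\cS\cup\cD$, all larger than $2/\delta$, such that
\begin{equation}\label{eq:balance}
U\le U_i+\sum_{\ell\in\cQ_i}|G(\ell)|\le U+\delta\qquad(1\le i\le K).
\end{equation}
Let $\cQ$ be their union. We require
\begin{equation}\label{eq:y3}
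y+d_i\equiv\ell\pmod{\ell^2}\qquad(\ell\in\cQ_i,\ 1\le i\le K).
\end{equation}
A prime in $\cQ_i$ then divides $c_i$ exactly once. It divides no other $c_k$, because it divides none of the differences.

\subsection*{The other primes}
Choose an integer $Z>4K/\delta$ that exceeds every prime in $\cS\cup\cD\cup\cQ$. For each prime $\ell\le Z$ outside these sets, we fix the class of $y$ modulo $\ell$ so that
\begin{equation}\label{eq:y4}
\ell\nmid(y+d_1)\cdots(y+d_K).
\end{equation}
This is possible because $\ell>K$.

The conditions \eqref{eq:y1}, \eqref{eq:y2}, \eqref{eq:y3} and \eqref{eq:y4} all hold on a progression $y=y_0+Nk$, where $0\le y_0<N$ and no prime factor of $N$ exceeds $Z$. Put
\[
E(y)=\sum_{i=1}^K\ \sum_{\substack{\ell>Z\\ \ell\mid y+d_i}}\frac2\ell .
\]
As the integer $X$ tends to infinity,
\[
\frac1X\sum_{k=1}^XE(y_0+Nk)
\le\frac KX\sum_{Z<\ell\le N(X+1)+d_K}\frac2\ell\Bigl(\frac X\ell+1\Bigr)
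\le\frac{2K}Z+o(1).
\]
So the progression contains a positive $y$ with $E(y)\le\delta$. We fix such a $y$.

By Lemma~\ref{lem:bounds}, the primes above $Z$ contribute at most $\delta$ to each $V_i$. With \eqref{eq:balance} and \eqref{eq:y4}, this gives $U\le V_i\le U+2\delta$ for every $i$. It now follows from \eqref{eq:edge} and \eqref{eq:decomp} that
\[
|\log R_{ij}-\log\xi|\le3\delta<\varepsilon\qquad(i<j).
\]
This proves Theorem~\ref{th:4}. \qed

\section{Proofs of Theorems 1--3 and Corollaries}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
Apply Theorem~\ref{th:4} with $\xi=(\alpha\beta)^{e/2}$ and $\varepsilon=\frac12\log(\beta/\alpha)$. We obtain a special set for which all the rational numbers $R_{ij}^{\,e}$ lie in $(\alpha,\beta)$.

Let $Q_0$ be a positive common multiple of all the numbers $c_i$, $f(ha_{ij})$ and $f(hb_{ij})$. By Dirichlet's theorem, there is a prime $P>Q_0$ with
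\begin{equation}\label{eq:P}
P\equiv1\pmod{\varphi(Q_0^3)}.
\end{equation}
Apply Lemma~\ref{lem:primes} with $Q=Q_0P$. For one pair $i<j$, it gives infinitely many $t=Q_0Pu$ with $\gcd(u,Q_0P)=1$ for which the numbers \eqref{eq:pq} are primes exceeding $hc_K$. The corresponding integers $n$ in \eqref{eq:m} are distinct. By \eqref{eq:R}, they all satisfy \eqref{eq:main} with $\rho=R_{ij}^{\,e}$. This proves Theorem~\ref{th:1}.

By \eqref{eq:fm}, each of $f(n)$ and $f(n+h)$ has the form
\begin{equation}\label{eq:shape}
BPu,\qquad\text{where}\quad Q_0\mid B\mid Q_0^3 .
\end{equation}
The three factors $B$, $P$, $u$ are pairwise coprime, and $\lambda(B)\mid P-1$ by \eqref{eq:P}. Hence
\begin{equation}\label{eq:indep}
\rad(BPu)=\rad(Q_0Pu),\qquad \lambda(BPu)=\lcm(P-1,\lambda(u)).
\end{equation}
Neither right-hand side depends on $B$, and \eqref{eq:extra} follows.

Finally, let $f=\varphi$. Then $\lambda(ha_{ij})$ and $\lambda(hb_{ij})$ divide $Q_0$, and hence $t$. So \eqref{eq:lm} gives $\lambda(n)=c_jt$ and $\lambda(n+h)=c_it$. These numbers also have the form \eqref{eq:shape}, and \eqref{eq:indep} gives \eqref{eq:ll}.
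\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Fix a special set $c_1<\dots<c_K$ once and for all, and put
\[
C=c_1\cdots c_K,\qquad M=4C^3 .
\]
Suppose that $v=v_\ell(C)\ge1$. Then $\lambda(M)$ is divisible by $\ell^{3v-1}$ if $\ell$ is odd, and by $2^{3v}$ if $\ell=2$. Therefore $C^2\mid\lambda(M)$.

Now let $\lambda(Mh)=\lambda(h)$. Then $C^2\mid\lambda(h)$. Also, if $a\mid C$, then $\lambda(h)\mid\lambda(ha)\mid\lambda(hM)$, so that $\lambda(ha)=\lambda(h)$. This applies to every $a_{ij}$ and every $b_{ij}$.

We use Lemma~\ref{lem:primes} with $e=1$ and $Q=C$. For one pair $i<j$ and infinitely many $u$ coprime to $C$, the formulas \eqref{eq:lm} hold with $t=Cu$, $m_1=n$ and $m_2=n+h$. The numbers $c_iC$ and $c_jC$ divide $\lambda(h)$ and are coprime to $u$. Hence
\[
\lambda(n)=\lcm(\lambda(h),c_jCu)=\lcm(\lambda(h),u)
=\lcm(\lambda(h),c_iCu)=\lambda(n+h).\qedhere
\]
\end{proof}

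\begin{proof}[Proof of the corollaries]
For Corollary~\ref{cor:1}, fix a special set and put $c=1/(2c_K^2)$. Apply Lemma~\ref{lem:primes} with $h=Q=1$ and with $cx$ in place of $x$. We obtain $\gg x/(\log x)^K$ values $t\le cx$, all belonging to one pair $i<j$. The corresponding integers $n$ in \eqref{eq:m} are distinct and satisfy
\[
n\le c_K(c_Kt+1)\le t/c\le x .
\]
By \eqref{eq:fm}, both $f(n)$ and $f(n+1)$ are divisible by $t\ge cn$.

Corollary~\ref{cor:2} is the case $h=1$ of Theorem~\ref{th:2}.

The first assertion of Corollary~\ref{cor:3} follows from Theorem~\ref{th:3} and Lemma~\ref{lem:density}. For the second, note that every prime $h>M$ with $h\equiv1\pmod{\varphi(M)}$ satisfies $\lambda(Mh)=\lcm(\lambda(M),h-1)=\lambda(h)$. These primes have positive relative density.
\end{proof}

We close by explaining why the construction does not reach \eqref{eq:phi} and \eqref{eq:sigma}. With $h=1$, formula \eqref{eq:R} gives $\rho=1$ only if $F(a)=F(a+1)$. For $\varphi$ this is impossible, since $\varphi(m)/m$ determines the set of prime factors of $m$. For $\sigma$ it forces $a>1$, $a\mid\sigma(a)$ and $a+1\mid\sigma(a+1)$, and so it would require an odd multiply perfect number greater than $1$. Similarly, if $h=e=1$, $a>1$, and $\ell$ is the largest prime factor of $a$, then \eqref{eq:lm} shows that $v_\ell(\lambda(n+1))>v_\ell(\lambda(n))$. These three equations appear to need solutions of a different shape from \eqref{eq:m}.

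\end{document}
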